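\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{SD}{Theorem}
\newtheorem*{LPL}{The Large Prime Lemma}
\newtheorem*{SPL}{The Splitting Lemma}
\newtheorem*{SUM}{The Sum Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Df}{D_{\mathrm{fin}}}

\title[Finitary automorphisms and distinguishability]{Finitary automorphisms and the distinguishability of infinite groups and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of the vertices of a graph is \emph{distinguishing} if the identity is the only automorphism that preserves it, and the \emph{distinguishing number} is the fewest colors in such a coloring. An automorphism is \emph{finitary} if it moves only finitely many vertices.

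We prove that if $k$ colors suffice to break the finitary automorphisms of a connected, locally finite graph, then $k+1$ colors suffice to break all of its automorphisms. The case $k=1$ is Tucker's Infinite Motion Conjecture, a theorem of Babai, of which we obtain a short new proof. Behind this result lies a theorem that needs no hypothesis on motion: every connected, locally finite graph has a $2$-coloring that is preserved only by products of finitary automorphisms with disjoint supports. Both theorems hold for all $2$-closed, locally compact permutation groups of countable degree. We also show that, for $k\geq2$, no Borel criterion decides whether the additional color is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of permutations of a countable set $V$. A coloring of $V$ \emph{distinguishes} $G$ if it is preserved by no element of $G$ other than the identity. The fewest colors in such a coloring is the \emph{distinguishing number} $D(G)$, and $G$ is \emph{$k$-distinguishable} when $D(G)\leq k$. A permutation is \emph{finitary} if it moves only finitely many points. The finitary elements of $G$ form a normal subgroup $\Fin(G)$, and we put
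\[
\Df(G)=D(\Fin(G)).
\]
For a graph $\Gamma$, the numbers $D(\Gamma)$ and $\Df(\Gamma)$ are those of $\aut(\Gamma)$ acting on $V\Gamma$. Unlike $D$, the parameter $\Df$ is determined by finite groups: a compactness argument (Lemma~\ref{lem:compact}) shows that it is the supremum, over finite sets $S$, of the distinguishing number of the subgroup that moves nothing outside $S$.

\medskip

Distinguishing numbers of finite graphs were defined by Albertson and Collins \cite{AC}. Smith, Tucker and Watkins \cite{STW} showed that many infinite graphs, among them the connected, locally finite primitive graphs, are $2$-distinguishable. They observed that their locally finite examples all have \emph{infinite motion}, which in our notation means that $\Df(\Gamma)=1$. Tucker \cite{Tucker} conjectured that every connected, locally finite graph with infinite motion is $2$-distinguishable. This was proved by Babai \cite{Babai}. Using Babai's work, Lehner \cite{Lehner} obtained the same conclusion for closed, locally compact permutation groups, settling a conjecture from \cite{ISTW}.

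Without infinite motion, much less has been known. Smith and Watkins \cite{SW} sought an analogue of the de Bruijn--Erd\H{o}s theorem, which would trace a large distinguishing number to a bounded part of the graph. They proved that if a connected graph is not $k$-distinguishable, then all sufficiently large balls about any given vertex have distinguishing number at least $k$. As they point out, there is no converse: the balls of a $2$-distinguishable tree can have unbounded distinguishing numbers. Our main result determines the distinguishing number of every connected, locally finite graph from finite data, to within one color.

\begin{thm}\label{thm:main}
Every connected, locally finite graph $\Gamma$ satisfies
\[
\Df(\Gamma)\leq D(\Gamma)\leq \Df(\Gamma)+1.
\]
\end{thm}

This contains both Tucker's conjecture and the locally finite case of the theorem of Smith and Watkins, the latter in a stronger form.

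\begin{cor}\label{cor:finite}
If a connected, locally finite graph $\Gamma$ is not $k$-distinguishable, where $k\in\N$, then there is a finite set $S\subseteq V\Gamma$ such that the automorphisms of $\Gamma$ moving nothing outside $S$ already require $k$ colors. In particular, every induced subgraph containing $S$ has distinguishing number at least $k$.
\end{cor}

The theorems of Babai and Lehner yield $D(\Gamma)\leq 2\Df(\Gamma)$: one first breaks the finitary automorphisms, and then overlays a $2$-coloring that distinguishes the remaining group. We work in the opposite order, and for this we must know what two colors can achieve in an arbitrary locally finite graph.

If a permutation $g$ leaves a set $A$ invariant, let $g_A$ be the permutation that agrees with $g$ on $A$ and fixes all other points. We say that $g\in G$ \emph{splits} in $G$ if $V$ can be partitioned into finite $g$-invariant sets $A$, each satisfying $g_A\in G$. Thus an automorphism splits when it is a product, possibly infinite, of finitary automorphisms with disjoint supports.

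\begin{thm}\label{thm:split}
Every connected, locally finite graph has a $2$-coloring such that every color-preserving automorphism splits.
\end{thm}

The additional color in Theorem~\ref{thm:main} is sometimes needed. If each vertex of a two-way infinite path is replaced by a clique of order $k$, then $\Df=k$, but every $k$-coloring that is injective on each clique is preserved by a translation. In fact no test on finite subgraphs, nor any countable logical combination of such tests, can choose between the two values. Here a graph with vertex set $\N$ is regarded as a point of $\{0,1\}^{\N\times\N}$.

\begin{thm}\label{thm:borel}
Let $k\geq2$. The set of connected, locally finite, $k$-distinguishable graphs on $\N$ is complete analytic. No Borel set agrees with it even on the connected graphs of bounded valence that satisfy $\Df=k$.
\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:split} are instances of a theorem about groups. A group $G\leq\sym(V)$ is \emph{$2$-closed} if it contains every permutation that agrees on each pair of points with some element of $G$. Automorphism groups of graphs and digraphs, with or without colors, are $2$-closed. A closed group $G$ is \emph{locally compact} if the pointwise stabilizer of some finite set has only finite orbits. This holds when all suborbits of $G$ are finite, and so it holds for the automorphism group of a connected, locally finite graph.

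\begin{thm}\label{thm:groups}
Let $V$ be countable, and let $G\leq\sym(V)$ be $2$-closed and locally compact.
\begin{enumerate}
\item[(i)] For a comeager set of colorings $d\in\{0,1\}^V$, every element of $G$ that preserves $d$ splits in $G$.
\item[(ii)] $\Df(G)\leq D(G)\leq\Df(G)+1$.
\end{enumerate}
\end{thm}

The main tool is a statement that we call The Splitting Lemma. Like Babai, we shrink a group by coloring finite invariant sets one after another, but we use no result of \cite{Babai} or \cite{Lehner}. We aim only to detach the action on a finite set from the action on its complement, and we measure progress by the prime factorization of the order of a single finite group. The classification of finite simple groups enters once, through a theorem of Seress and Dolfi.

\medskip

The paper is arranged as follows. Section~2 contains the finite group theory, and Section~3 the proof of the Splitting Lemma. In Section~4 we show how to merge a $k$-coloring and a $2$-coloring into $k+1$ colors, and we deduce Theorems~\ref{thm:main}, \ref{thm:split} and~\ref{thm:groups}. Section~5 returns to infinite motion and examines our hypotheses. In Section~6 we construct the graphs that prove Theorem~\ref{thm:borel}.

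\section{A dichotomy for finite groups}

Groups act on the right, and $\N=\{1,2,\ldots\}$. The setwise and pointwise stabilizers of a set $Y$ are written $G_{\{Y\}}$ and $G_{(Y)}$, and $G^Y$ is the group induced on a $G$-invariant set $Y$. A group acts on colorings by $c^g(\alpha^g)=c(\alpha)$. The stabilizer of $c$ is $G_c$, and colorings in the same orbit are \emph{equivalent}. A \emph{section} of a group is a quotient of a subgroup.

We quote the following result; it is stated in this form in \cite[Theorem 2.5]{BS}.

\begin{SD}[Seress \cite{Seress97}, Dolfi {\cite[Lemma 1]{Dolfi}}]
A finite primitive permutation group that does not contain the alternating group of the same degree is $4$-distinguishable.
\end{SD}

We claim no novelty for the next three lemmas. The argument for the first is standard (see \cite{Seress96,Dolfi,HP}), and statements like the other two are studied in \cite{Dolfi,GLPST}. Proofs are included for completeness.

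Given a finite transitive group $Q\leq\sym(\Sigma)$ with $|\Sigma|>1$, choose a maximal proper block $B$, possibly a singleton. Let $P$ be the primitive group induced by $Q$ on the images of $B$, and let $J$ be the transitive group induced by $Q_{\{B\}}$ on $B$. Both are sections of $Q$, and $Q$ embeds in $J\wr P$.

\begin{lemma}\label{lem:blocks}
Let $Q$ be a finite transitive group and let $a\in\N$. If every primitive group isomorphic to a section of $Q$ is $a$-distinguishable, then $Q$ is $(a+1)$-distinguishable.
\end{lemma}

\begin{proof}
We show by induction on the degree that $Q$ has $a+1$ inequivalent distinguishing colorings with values in $\{0,\ldots,a\}$. This is clear in degree $1$. Otherwise take $B$, $P$ and $J$ as above, and let $f_0,\ldots,f_a$ be such colorings for $J$. List the images of $B$ as $B_i=B^{g_i}$, with $g_i\in Q$.

For a coloring $\varphi$ of the blocks with values in $\{0,\ldots,a\}$, let $\widehat\varphi$ color each $B_i$ by the image of $f_{\varphi(B_i)}$ under $g_i$. Suppose that $g\in Q$ carries $\widehat\varphi$ to $\widehat\psi$ and that $B_i^g=B_j$. Then $g_igg_j^{-1}$ carries $f_{\varphi(B_i)}$ to $f_{\psi(B_j)}$, and so $\varphi(B_i)=\psi(B_j)$. Hence $g$ carries $\varphi$ to $\psi$. In particular, if $\varphi$ distinguishes $P$, then an element preserving $\widehat\varphi$ fixes each block setwise, and therefore pointwise.

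Now $P$ has a distinguishing coloring with exactly $r$ colors, for some $1\leq r\leq a$. Using each $r$-subset of $\{0,\ldots,a\}$ in turn as its set of colors gives $\binom{a+1}{r}\geq a+1$ inequivalent choices of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:sylow}
If $\Sigma$ is finite and a prime $p$ divides the order of $Q\leq\sym(\Sigma)$, then there is a coloring $f$ of $\Sigma$ with at most three colors such that $p$ divides $|Q:Q_f|$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of fixed points of a Sylow $p$-subgroup $R$ of $Q$, and choose $\sigma\in\Sigma\setminus\Delta$. Let the color classes of $f$ be $\Delta$, $\{\sigma\}$ and the rest of $\Sigma$. Suppose that $Q_f$ contains a Sylow $p$-subgroup $R'$ of $Q$. Then $R$ and $R'$ are Sylow subgroups of $Q_{\{\Delta\}}$, and so they are conjugate in that group. Thus the set of fixed points of $R'$ is also $\Delta$. This is impossible, since $R'$ fixes $\sigma$.
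\end{proof}

\begin{lemma}\label{lem:three}
If $Q\leq\sym(\Sigma)$ is transitive of order $2^i3^j$ with $j\geq1$, then some subset of $\Sigma$ has a setwise stabilizer of index divisible by $3$.
\end{lemma}

\begin{proof}
If $3$ divides $|\Sigma|$, take a singleton. Otherwise $|\Sigma|$ is a power of $2$. It suffices to find two points whose pointwise stabilizer has index divisible by $3$, since this group has index at most $2$ in their setwise stabilizer. We use induction on $|\Sigma|$, with $B$, $P$ and $J$ as above. If $3$ divides $|J|$, then two points of $B$ that serve for $J$ also serve for $Q$.

If not, then $3$ divides $|P|$. By Burnside's theorem $P$ is solvable. Being primitive, it is an affine group on a vector space over $\mathbb F_2$, and the stabilizer $P_0$ of the zero vector is irreducible and nontrivial. Let $R$ be a minimal normal subgroup of $P_0$. Its fixed space is proper and $P_0$-invariant, and hence is zero. Thus $R$ is not a $2$-group, and so it is a $3$-group. It follows that every orbit of $R$ on nonzero vectors has length divisible by $3$, and the same is then true of $P_0$. Any two points in different blocks now have the required property.
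\end{proof}

In the next lemma, one should think of each point of $\Sigma$ as a set of size $m$, and of $f$ as the number of its elements that receive the color $1$.

\begin{LPL}
Let $Q\leq\sym(\Sigma)$ be finite and transitive, and let $m\in\N$. There is a function $f:\Sigma\to\{0,\ldots,m\}$ such that either
\begin{enumerate}
\item[(a)] $Q_f=1$, or
\item[(b)] $|Q:Q_f|$ is divisible by a prime that exceeds both $f(\sigma)$ and $m-f(\sigma)$ for every $\sigma\in\Sigma$.
\end{enumerate}
\end{LPL}

\begin{proof}
We may assume that $|\Sigma|>1$. If $m=1$, then the indicator function of a point satisfies (b).

Let $m\in\{2,3\}$. If $Q$ is a $2$-group, then Lemma~\ref{lem:blocks} with $a=2$ gives (a), because a primitive $2$-group has degree at most $2$. If $|Q|$ has a prime divisor greater than $m$, then Lemma~\ref{lem:sylow}, with colors $0,1,2$, gives (b). In the remaining case $m=3$ and Lemma~\ref{lem:three} applies. Let $f$ equal $1$ on the subset it provides and $2$ elsewhere. Then (b) holds with the prime $3$.

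Finally let $m\geq4$, and let $q\geq5$ be the largest prime not exceeding $m+1$. By Bertrand's postulate there is a prime $q'$ with $q<q'<2q-2$. Since $q'\geq m+2$, we have
\[
q-1\leq m\leq 2q-5.
\]
If $|Q|$ has a prime divisor $p\geq q$, apply Lemma~\ref{lem:sylow} with colors $q-3$, $q-2$, $q-1$. Then $f(\sigma)\leq q-1$ and $m-f(\sigma)\leq q-2$, and so (b) holds.

Suppose instead that all prime divisors of $|Q|$ are less than $q$, and consider a primitive group isomorphic to a section of $Q$. If it contains the alternating group, then its degree, and hence its distinguishing number, is at most $q-1\leq m$. Otherwise its distinguishing number is at most $4\leq m$, by the theorem of Seress and Dolfi. Lemma~\ref{lem:blocks} with $a=m$ now gives (a).
\end{proof}

\section{The Splitting Lemma}

By a \emph{partial coloring} of $V$ we mean a function from a finite subset of $V$ to $\{0,1\}$. A \emph{completion} is an extension of it to a function $V\to\{0,1\}$.

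For positive integers $a$ and $b$, write $a\prec b$ if $a\neq b$ and the largest prime whose exponents in $a$ and $b$ differ has the smaller exponent in $a$. This is a well-ordering of $\N$. Indeed, the predecessors of $b$ involve no prime greater than $b$, so they are ordered lexicographically by exponent vectors of a fixed finite length.

\begin{SPL}
Let $G\leq\sym(V)$ be $2$-closed, let $K\leq G$ have only finite orbits, and let $d_0$ be a partial coloring. Then there exist a finite set $A$ containing the domain of $d_0$, and a partial coloring $d_1$ extending $d_0$, with the following property. For every completion $d$ of $d_1$ and every $g\in K_d$, we have $A^g=A$ and $g_A\in G$.
\end{SPL}

\begin{proof}
Call a triple $(A,e,H)$ \emph{admissible} if
\begin{itemize}
\item $e$ is a partial coloring with domain $A$ that extends $d_0$;
\item $H$ is a subgroup of $K$ leaving $A$ invariant; and
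\item $K_d\leq H$ for every completion $d$ of $e$.
\end{itemize}
Such triples exist: take $H=K$, and let $A$ be the union of the $K$-orbits that meet the domain of $d_0$. Fix an admissible triple for which $|H^A|$ is least with respect to $\prec$. Put $N=H_{(A)}$, a normal subgroup of finite index in $H$.

Let $O$ be an orbit of $H$ on $V\setminus A$, and let $\Sigma$ be the set of $N$-orbits in $O$. The group $H$ induces a transitive group $Q$ on $\Sigma$, and the members of $\Sigma$ have a common size $m$. Let $f$ be given by the Large Prime Lemma, and choose $X_O\subseteq O$ with $|X_O\cap\sigma|=f(\sigma)$ for all $\sigma\in\Sigma$. The group $L=H_{\{X_O\}}$ preserves $f$. We claim that
\begin{equation}\label{eq:claim}
H_{\{X_O\}}\text{ fixes setwise every $N$-orbit in }O.
\end{equation}
This is immediate if $f$ satisfies (a), so it is enough to exclude (b).

Suppose that (b) holds with the prime $p$. Extend $e$ to a coloring $e'$ of $A\cup O$ by giving $X_O$ the color $1$ and $O\setminus X_O$ the color $0$. If $d$ is a completion of $e'$, then $K_d$ lies in $H$, hence preserves $O$, and hence preserves $X_O$. Thus $(A\cup O,e',L)$ is admissible.

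The kernel of the restriction map $L^{A\cup O}\to L^A$ is isomorphic to $(L\cap N)^O$, and $L^A\cong LN/N$. Therefore
\begin{equation}\label{eq:order}
|L^{A\cup O}|=|H^A|\cdot\frac{|(L\cap N)^O|}{|H:LN|}.
\end{equation}
Since $LN$ preserves $f$, the denominator is a multiple of $|Q:Q_f|$, and so of $p$. On the other hand, $L\cap N$ preserves $\sigma\cap X_O$ and $\sigma\setminus X_O$ for each $\sigma\in\Sigma$. So the numerator divides
\[
\prod_{\sigma\in\Sigma}f(\sigma)!\,\bigl(m-f(\sigma)\bigr)!,
\]
all of whose prime divisors are less than $p$. By (\ref{eq:order}) we have $|L^{A\cup O}|\prec|H^A|$, contrary to our choice of triple. This proves (\ref{eq:claim}).

For each orbit $O$ of $H$ on $V\setminus A$, let $N_O$ be the kernel of the action of $H$ on the set of $N$-orbits in $O$. Let $M$ consist of the elements of $H$ that lie in every $N_O$. Only finitely many subgroups lie between $N$ and $H$, so there are finitely many orbits $O_1,\ldots,O_r$ such that
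\[
M=H\cap N_{O_1}\cap\cdots\cap N_{O_r}.
\]
Extend $e$ to $d_1$ by coloring each $O_i$ with the indicator function of $X_{O_i}$.

Let $d$ be a completion of $d_1$ and let $g\in K_d$. Then $g\in H$, so $g$ preserves $A$ and each $O_i$, and hence each $X_{O_i}$. By (\ref{eq:claim}) we have $g\in M$; that is, $g$ fixes setwise every $N$-orbit outside $A$.

It remains to check that $g_A\in G$. On two points of $A$, the permutation $g_A$ agrees with $g$, and on two points outside $A$ it agrees with the identity. Suppose that $\alpha\in A$ and $\beta\notin A$. Then $\beta^g=\beta^u$ for some $u\in N$. The element $gu^{-1}$ of $G$ sends $\alpha$ to $\alpha^g$ and fixes $\beta$, just as $g_A$ does. Since $G$ is $2$-closed, $g_A\in G$.
\end{proof}

\section{Distinguishability of 2-closed groups and locally finite graphs}

In this section $V$ is countable, and spaces of colorings carry the product topology.

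\begin{lemma}\label{lem:compact}
Let $G\leq\sym(V)$ and $k\in\N$. The colorings $V\to\{0,\ldots,k-1\}$ that distinguish $\Fin(G)$ form a closed $G$-invariant set. Moreover,
\[
\Df(G)=\sup\{D(G_{(V\setminus S)}):S\subseteq V\text{ finite}\}.
\]
\end{lemma}

\begin{proof}
For finite $S$, let $C_S$ be the set of $k$-colorings that distinguish $G_{(V\setminus S)}$. Membership in $C_S$ depends only on the colors of $S$, so $C_S$ is closed. The set in question is $\bigcap_S C_S$, and it is invariant because $\Fin(G)$ is normal in $G$. Since $C_{S\cup S'}\subseteq C_S\cap C_{S'}$, compactness shows that the intersection is nonempty if and only if every $C_S$ is nonempty.
\end{proof}

Recording a $k$-coloring together with a $2$-coloring would seem to take $2k$ colors. If the first coloring is suitably positioned, however, we may simply add the two. The device of maximizing a functional over a compact set of colorings is also used by Lei, Wang and Zhao \cite{LWZ}, who apply it to colorings from lists.

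\begin{SUM}
Let $G\leq\sym(V)$, and let $C$ be a nonempty, closed, $G$-invariant subset of $\{0,\ldots,k-1\}^V$. For every $d:V\to\{0,1\}$ there exists $c\in C$ such that $G_{c+d}=G_c\cap G_d$.
\end{SUM}

\begin{proof}
Enumerate $V$ as $\alpha_1,\alpha_2,\ldots$, and define a linear functional on the bounded functions $x:V\to\mathbb R$ by
\[
w(x)=\sum_i 2^{-i}\bigl(2d(\alpha_i)-1\bigr)x(\alpha_i).
\]
On $\{0,1\}^V$, the maximum of $w$ is attained only at $d$. Since $w$ is continuous on the compact set $C$, it attains its maximum on $C$ at some $c$. If $g\in G$ preserves $c+d$, then
\[
w(c^g)+w(d^g)=w(c)+w(d).
\]
But $w(c^g)\leq w(c)$ and $w(d^g)\leq w(d)$, so both are equalities. Hence $d^g=d$, and subtracting this from $(c+d)^g=c+d$ gives $c^g=c$. The reverse inclusion is obvious.
\end{proof}

We can now prove the results announced in the introduction.

\begin{again}{Theorem~\ref*{thm:groups}}
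Let $V$ be countable, and let $G\leq\sym(V)$ be $2$-closed and locally compact.
\begin{enumerate}
\item[(i)] For a comeager set of colorings $d\in\{0,1\}^V$, every element of $G$ that preserves $d$ splits in $G$.
\item[(ii)] $\Df(G)\leq D(G)\leq\Df(G)+1$.
\end{enumerate}
\end{again}

\begin{proof}
(i) Let $U$ be the pointwise stabilizer in $G$ of a finite set, chosen so that all orbits of $U$ are finite. Since $U$ has countably many cosets, it suffices to fix one coset $Ut$ and show that, for a comeager set of $d$, every element of $Ut$ preserving $d$ splits. We separate two cases, as Lehner does in \cite{Lehner}.

Suppose first that $O^t\neq O$ for infinitely many $U$-orbits $O$. Given a partial coloring, choose such an orbit with $O\cup O^t$ disjoint from its domain. Color $O$ with $0$ and the nonempty set $O^t\setminus O$ with $1$. Every element of $Ut$ maps $O$ onto $O^t$, and so it preserves no completion. Hence there is a dense open set of colorings preserved by no element of $Ut$.

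Suppose now that $t$ fixes setwise all but finitely many $U$-orbits. The union of the exceptional orbits is finite, and it is $t$-invariant because its complement is. Thus $K=\langle U,t\rangle$ has only finite orbits. Call a finite set $A$ \emph{good} for $d$ if $A^g=A$ and $g_A\in G$ for all $g\in K_d$. Let $S\subseteq V$ be finite. Any partial coloring can be extended to cover $S$, and the Splitting Lemma can then be applied to it. So the colorings that have a good set containing $S$ include a dense open set.

There are countably many finite sets $S$. Hence, for a comeager set of $d$, there are good sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ with union $V$. For such $d$, every $g\in K_d$ leaves each set $A_i\setminus A_{i-1}$ invariant, and
\[
g_{A_i\setminus A_{i-1}}=g_{A_i}\,(g_{A_{i-1}})^{-1}\in G.
\]
So $g$ splits in $G$. As $Ut\subseteq K$, this proves (i).

(ii) The first inequality is trivial. So is the second if $\Df(G)$ is infinite, since $V$ is countable. Let $k=\Df(G)$ be finite, and let $C$ be the set of colorings $V\to\{0,\ldots,k-1\}$ that distinguish $\Fin(G)$. By the Baire category theorem there is a coloring $d$ as in (i). By Lemma~\ref{lem:compact} and the Sum Lemma, there exists $c\in C$ with $G_{c+d}=G_c\cap G_d$.

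Let $g\in G_{c+d}$. Because $g$ preserves $d$, it splits into factors $g_A\in\Fin(G)$. Because $g$ preserves $c$, so does each $g_A$. But $c$ distinguishes $\Fin(G)$, so every factor is trivial and $g=1$. Thus $c+d$ is a distinguishing coloring with values in $\{0,\ldots,k\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:split} and Corollary~\ref{cor:finite}]
A connected, locally finite graph $\Gamma$ is countable. The group $G=\aut(\Gamma)$ is $2$-closed, and each orbit of a vertex stabilizer lies in a finite sphere about that vertex. So both theorems follow from Theorem~\ref{thm:groups}.

If $D(\Gamma)>k$, then $\Df(\Gamma)\geq k$, and Lemma~\ref{lem:compact} provides a finite set $S$ with $D(G_{(V\Gamma\setminus S)})\geq k$. This group acts faithfully by automorphisms on every induced subgraph that contains $S$.
\end{proof}

\begin{rem}
If $G$ itself has finite orbits, as does the group of a rooted, connected, locally finite graph, then we may take $K=G$ in the proof of (i). One partition of $V$ then serves for all elements of $G_d$ at once. Since $G_d$ is closed, it is the unrestricted direct product of finite groups acting on disjoint finite sets.
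\end{rem}

\section{Infinite motion revisited}

When $\Fin(G)$ is trivial, only the identity splits. Theorem~\ref{thm:split} alone therefore gives the following.

\begin{cor}[Babai \cite{Babai}]
Every connected, locally finite graph with infinite motion is $2$-distinguishable.
\end{cor}

Theorem~\ref{thm:groups} also recovers the result of \cite{STW} that an infinite primitive group with finite suborbits is $2$-distinguishable. Such a group has countable degree, and its $2$-closure is primitive with the same suborbits. The $2$-closure has infinite motion, since by the Jordan--Wielandt theorem it would otherwise contain the finitary alternating group.

Local finiteness cannot be omitted from Theorem~\ref{thm:main} or Theorem~\ref{thm:split}. Lehner and M\"oller \cite{LM} have constructed a graph with infinite motion that no finite number of colors distinguishes.

Nor can ``$2$-closed'' be weakened to ``closed'' in Theorem~\ref{thm:groups}(i). Let $V$ be a union of denumerably many disjoint triples. Let $G$ consist of the permutations that preserve each triple and have the same sign on all of them. This group is compact. Its finitary elements are even on every triple, and hence so are the elements that split in $G$. Yet every $2$-coloring is preserved by an element that acts as a transposition on each triple.

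We do not know whether Theorem~\ref{thm:groups}(ii) holds for all closed, locally compact groups. Lehner's theorem \cite{Lehner} says that it does when $\Df(G)=1$.

\section{An unavoidable extra color}

Fix $k\geq2$. By a \emph{tree} we now mean a nonempty set $T$ of finite sequences of positive integers that is closed under taking initial segments. Its edges are the pairs $(s,t)$ of members of $T$ in which $t$ is obtained from $s$ by appending one term. We construct a connected graph $\Gamma_T$, with valence bounded in terms of $k$, such that
\begin{equation}\label{eq:tree}
\Df(\Gamma_T)=k,\qquad\text{and}\qquad D(\Gamma_T)=k\iff T\text{ has an infinite branch}.
\end{equation}

Let $W=\sym(k)\wr\sym(2)$ act on a set $I$ made of two halves of size $k$. Define homomorphisms $a,b:W\to\{\pm1\}$ by letting $a(w)=-1$ exactly when $w$ exchanges the halves, and $b(w)=\sgn(w)\,a(w)^k$. Call $(a(w),b(w))$ the \emph{type} of $w$. A transposition inside one half has type $(1,-1)$, and an involution exchanging the halves has type $(-1,1)$. We need two facts.
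\begin{enumerate}
\item[(W1)] Every $k$-coloring of $I$ is preserved by an element of one of these two types. Indeed, either a color is repeated within a half, or each half shows every color once.
\item[(W2)] For each of the two types, some $k$-coloring of $I$ has a stabilizer generated by one involution of that type. Use all $k$ colors on the first half, and exactly $k-1$ or $k$ colors, respectively, on the second.
\end{enumerate}

We first build a graph $\Lambda$. For each $s\in T$ take a one-way infinite ladder with vertices $(s,n,\varepsilon)$, where $n\geq0$ and $\varepsilon=\pm1$. Here $(s,n,\varepsilon)$ is adjacent to $(s,n,-\varepsilon)$ and to $(s,n+1,\varepsilon)$. For each edge $e=(s,t)$ of $T$, where $t$ has last term $n$, take new copies $I_e$, $W_e$ and $W_e\times I$ of the sets $I$, $W$ and $W\times I$. Join $(w,i)\in W_e\times I$ to $w\in W_e$ and to $i^w\in I_e$. Join $w\in W_e$ to $(s,n,a(w))$ and to $(t,0,b(w))$.

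Partition $V\Lambda$ into \emph{cells}: the rungs of the ladders, and the sets $I_e$, $W_e$ and $W_e\times\{i\}$. An automorphism preserving every cell multiplies the last coordinate of the ladder of $s$ by a sign $\varepsilon_s$, and induces a permutation $x_e$ of $I_e$. If it sends $w\in W_e$ to $w'$, then it sends $(w,i)$ to $(w',i)$ for all $i$, which forces $w'=wx_e$. In particular $x_e\in W$. It follows that the cell-preserving automorphisms correspond exactly to the families of signs $\varepsilon_s$ and elements $x_e\in W$ such that
\begin{equation}\label{eq:family}
a(x_e)=\varepsilon_s\quad\text{and}\quad b(x_e)=\varepsilon_t\qquad\text{for every edge }e=(s,t)\text{ of }T.
\end{equation}
Call this group $H_T$.

Number the cells with distinct positive integers, using one numbering for all trees. Form $\Lambda'$ by attaching to each vertex of $\Lambda$ a pendant path whose length is the number of its cell. The vertices of $\Lambda$ are those of valence at least $3$ in $\Lambda'$, so $\aut(\Lambda')=H_T$. No two vertices of $\Lambda'$ have the same closed neighborhood.

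Finally, obtain $\Gamma_T$ by replacing every vertex of $\Lambda'$ outside $\bigcup_e I_e$ with a clique of order $k$, and every edge with a complete join. The classes of vertices with equal closed neighborhoods are precisely these cliques and the single vertices of the sets $I_e$. Hence $\aut(\Gamma_T)$ maps onto $H_T$, and the kernel consists of all permutations within the cliques. Consequently a $k$-coloring distinguishes $\Gamma_T$ if and only if it is injective on each of these cliques and no non-identity element of $H_T$ preserves its restriction to $\bigcup_e I_e$.

\begin{lemma}
The graph $\Gamma_T$ satisfies \textup{(\ref{eq:tree})}.
\end{lemma}

\begin{proof}
The cliques show that $\Df(\Gamma_T)\geq k$. Color each clique injectively, and color each $I_e$ in one of the two ways given by (W2). A color-preserving automorphism with all $\varepsilon_s=1$ has every $x_e$ of type $(1,1)$, by (\ref{eq:family}). Hence every $x_e$ is trivial, and the automorphism is the identity. A finitary automorphism has all $\varepsilon_s=1$, because the ladders are infinite. Thus $\Df(\Gamma_T)=k$.

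Suppose that $T$ has an infinite branch. Direct the edges of the branch away from the root and all other edges toward the root, so that every node has an outgoing edge. In the coloring just described, choose the type $(1,-1)$ for $e=(s,t)$ if $e$ is directed from $s$ to $t$, and the type $(-1,1)$ otherwise. By (\ref{eq:family}), a color-preserving automorphism has sign $1$ at the tail of every edge, and so at every node. Hence $D(\Gamma_T)=k$.

Conversely, suppose that $\Gamma_T$ has a distinguishing $k$-coloring. For each edge $e=(s,t)$, use (W1) to choose $y_e\in W$ preserving the coloring of $I_e$. Direct $e$ toward $t$ if $y_e$ has type $(1,-1)$, and toward $s$ if it has type $(-1,1)$. Suppose that some node $r$ has no outgoing edge. Put $\varepsilon_r=-1$, put $x_e=y_e$ for the edges at $r$, and let all other signs and elements be trivial. This family satisfies (\ref{eq:family}) and preserves the coloring of $\bigcup_e I_e$, a contradiction. So every node has an outgoing edge. Following such edges from the root produces a walk that never backtracks, which is an infinite branch.
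\end{proof}

\begin{again}{Theorem~\ref*{thm:borel}}
Let $k\geq2$. The set of connected, locally finite, $k$-distinguishable graphs on $\N$ is complete analytic. No Borel set agrees with it even on the connected graphs of bounded valence that satisfy $\Df=k$.
\end{again}

\begin{proof}
By K\"onig's lemma, a coloring of a connected, locally finite graph is distinguishing if and only if any two distinct vertices are the centers of non-isomorphic colored rooted balls of some common radius. This is a Borel condition on the graph and the coloring, so the set in question is analytic.

Each $\Gamma_T$ is an infinite induced subgraph of the graph built from the tree of all finite sequences. Whether it contains a given vertex depends only on whether $T$ contains one particular sequence. Numbering its vertices in the order inherited from a fixed enumeration therefore makes $T\mapsto\Gamma_T$ a continuous map into the space of graphs on $\N$. The set of trees with an infinite branch is complete analytic, and in particular is not Borel \cite[Theorem 27.1]{Kechris}. Both assertions now follow from (\ref{eq:tree}).
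\end{proof}

\end{document}
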